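\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\fX{\mathbf{X}}
\newcommand\fY{\mathbf{Y}}
\newcommand\fZ{\mathbf{Z}}
\newcommand\frH{\mathfrak{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Maximal regularity for nonlocal SPDEs]{A short proof of maximal regularity for stochastic partial differential equations with nonlocal operators in $C^{1,\sigma}$ open sets}
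\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{60H15, 35R60, 35B65, 45K05}

\keywords{Stochastic partial differential equations, nonlocal operators, weighted Sobolev spaces, maximal $L_p$-regularity, Ornstein--Uhlenbeck process}

\begin{abstract}
We give a short proof of the theorem of Kim and Ryu on existence, uniqueness, and weighted maximal $L_p$-regularity for the Dirichlet problem for semi-linear SPDEs with random stable operators. The noise and the initial data are absorbed by an explicit sum of scalar Ornstein--Uhlenbeck processes, one for each distance to the boundary and each frequency. What remains is a deterministic equation. No regularity theory for SPDEs is used. We cover the full range of parameters, and also spatially homogeneous noise.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the solvability, in weighted Sobolev spaces, of
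\begin{equation} \label{eq_main}
\begin{cases}
du=(L_tu+f(u))\,dt+\sum_{k=1}^\infty g^k(u)\,dw^k_t, \quad &(t,x)\in(0,\tau)\times D,\\
u(0,x)=u_0, & x\in D,\\
u(t,x)=0, &(t,x)\in[0,\tau]\times D^c,
\end{cases}
\end{equation}
where
\begin{itemize}
\item $D\subset\bR^d$ is a bounded $C^{1,\sigma}$ open set, $\sigma\in(0,1)$, and $\tau$ is a bounded stopping time,
\item the $w^k$ are independent Wiener processes,
\item $L_t$ is an operator of order $\alpha\in(0,2)$ of the form
\begin{equation} \label{eq_oper}
L_tu(x)=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu_t(\omega,dy).
\end{equation}
\end{itemize}
The symmetric $\alpha$-stable L\'evy measure $\nu_t$ may be singular, and it is only assumed to be predictable in $(\omega,t)$.

Derivatives of solutions blow up at $\partial D$, so one works in the spaces $H^\gamma_{p,\theta}(D)$, which were developed for second-order equations in \cite{K99,KL99,L00}. For deterministic nonlocal equations, Choi, Kim, and Ryu \cite{CKR23} treated the fractional Laplacian in $C^{1,1}$ open sets. Dong and Ryu \cite{DR24} treated the operators \eqref{eq_oper} in $C^{1,\sigma}$ open sets for $\gamma=\alpha$. Starting from \cite{DR24}, Kim and Ryu \cite[Theorem 3.4]{KR25} proved maximal regularity for \eqref{eq_main}. They deduced a corresponding result for spatially homogeneous noise \cite[Theorem 3.13]{KR25}.

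The central part of their proof is the stochastic Dirichlet problem for the fractional Laplacian. A weighted zeroth-order estimate comes from It\^o's formula for $|u|^p$, a density theorem in the solution space, and a nonlocal integration by parts. Derivatives are then gained from the $L_p$-theory of SPDEs on $\bR^d$. Rough data are handled by a representation in divergence form and an induction. General operators are reached by the method of continuity, and the nonlinear terms require an embedding theorem for the solution space.

All of these steps can be dropped, because no stochastic boundary value problem has to be solved. Suppose that $v$ is \emph{any} process in the solution space with
\[
dv=F\,dt+\sum_k g^k\,dw^k_t,\qquad v(0)=u_0.
\]
Then, in the linear case, $u-v$ satisfies a deterministic equation for each $\omega$. The drift $F$ is at our disposal, and it need not be related to $L_t$ or to a boundary condition. The proof consists of the following parts.

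\vspace{1mm}
$(1)$ Lemmas \ref{lem_OU} and \ref{lem_lift}: construction of $v$.

We split the data into pieces located at distance $e^n$ from $\partial D$ and at frequency $2^je^{-n}$. Each piece drives a scalar Ornstein--Uhlenbeck equation with rate $(2^je^{-n})^\alpha$, and $v$ is the sum of the solutions. Its estimate uses the Burkholder--Davis--Gundy inequality and the maximal theorem on the line. No commutator appears.

\vspace{1mm}
$(2)$ Theorem \ref{thm_main}: semi-linear equations driven by Wiener processes.

The equation for $u-v$ is solved path by path, and one contraction handles the nonlinear terms. For linear equations the constant is independent of the length of the time interval.

\vspace{1mm}
$(3)$ Theorem \ref{thm_noise}: spatially homogeneous noise.

This follows from Theorem \ref{thm_main} by Young's inequality on each dyadic piece.

\vspace{1mm}
Apart from standard facts on function spaces and martingales, we quote one result, the theorem of Dong and Ryu (Theorem \ref{thm_DR} below). It concerns equations without noise and the single value $\gamma=\alpha$. It is also quoted without proof in \cite{KR25}, and we do not simplify it. No result of \cite{KR25} is used. The maximum principle and the super-linear equations of \cite{KR25} are not discussed here.

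Several ideas are borrowed. Subtracting the solution of an auxiliary SPDE to obtain a pathwise equation goes back at least to Krylov \cite{KAA}. It has an abstract form in Portal and Veraar \cite[Theorem 3.9]{PV19}, and it is used in \cite{KR25} with the Dirichlet fractional Laplacian as the auxiliary operator. Our contribution is to replace the auxiliary SPDE by the explicit process in $(1)$. Estimating stochastic convolutions through a maximal function in $L_{(p/2)'}$ is a method of van Neerven, Veraar, and Weis \cite{NVW12}; dyadic diagonal operators are studied in \cite[Section 3]{LNVW26}. The initial value is treated by the usual extension from trace theory. The deterministic Lemmas \ref{lem_tail}, \ref{lem_L}, and \ref{lem_det} are condensed versions of arguments in \cite{CKR23,DR24,KR25}, and we prove them in full. Section \ref{sec_5} is a dyadic version of the computation in \cite[Section 5]{KR25}.

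Section \ref{sec_2} describes the spaces, the operators, and the noise. The two theorems are stated in Section \ref{sec_3} and proved in Sections \ref{sec_4} and \ref{sec_5}.

We write $d_x:=\operatorname{dist}(x,\partial D)$, $p':=p/(p-1)$, and $\|\cdot\|_p:=\|\cdot\|_{L_p(\bR^d)}$. The pairing of distributions on $D$ with test functions, and its continuous extensions, are denoted by $(\cdot,\cdot)$. Functions on $D$ are extended by zero. The letter $N$ stands for constants that may change from line to line. The filtration $(\cF_t)$ satisfies the usual conditions, the $w^k$ are Wiener processes relative to it, and $\cP$ is the predictable $\sigma$-field.

\section{Preliminaries} \label{sec_2}

\subsection{Function spaces}

Let $H^\gamma_p:=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$, and let $H^\gamma_p(l_2)$ be its $l_2$-valued version. Take a radial Schwartz function $\Psi_0$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\geq2$. Put
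\[
\Psi_j:=2^{jd}\Psi_0(2^j\cdot)-2^{(j-1)d}\Psi_0(2^{j-1}\cdot)\quad(j\geq1),\qquad \Delta_ju:=\Psi_j*u\quad(j\geq0).
\]
The Besov norm is given by $\|u\|^p_{B^\gamma_{p,p}}:=\sum_{j\geq0}2^{j\gamma p}\|\Delta_ju\|_p^p$. We set $A:=(1-\Delta)^{\alpha/2}$.

\begin{lemma} \label{lem_std}
Let $p\in(1,\infty)$ and $\gamma\in\bR$.

(i) For real-valued or $l_2$-valued $u$, and for $v_j$ with $\supp\widehat v_j\subset\supp\widehat\Psi_j$,
\[
\|u\|_{H^\gamma_p}\approx\Big\|\Big(\sum_j4^{j\gamma}|\Delta_ju|^2\Big)^{1/2}\Big\|_p,\qquad
\Big\|\sum_jv_j\Big\|_{H^\gamma_p}\leq N\Big\|\Big(\sum_j4^{j\gamma}|v_j|^2\Big)^{1/2}\Big\|_p.
\]

(ii) The operator $A-(-\Delta)^{\alpha/2}$ is bounded on $H^\gamma_p$. The functions $|\xi\cdot z|^\alpha(1+|\xi|^2)^{-\alpha/2}$, $z\in S^{d-1}$, are Fourier multipliers on $L_p$ with equal norms.

(iii) The commutator $[A,a]$ maps $H^\gamma_p$ to $H_p^{\gamma-\alpha+1}$, uniformly for $a$ in bounded subsets of $C_b^\infty(\bR^d)$.

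(iv) Let $v\in L_p((0,T);H_p^\beta)$ for some $\beta$, $v(0)=0$, and $\lambda^{-1}\partial_tv+Av=F$ with $\lambda>0$. Then
$\|v\|_{L_p((0,T);H^\gamma_p)}\leq N(d,p,\alpha)\|F\|_{L_p((0,T);H_p^{\gamma-\alpha})}$.
\end{lemma}

Part $(i)$ is the Littlewood--Paley theorem \cite{T83}, and $(iii)$ is the basic pseudodifferential calculus \cite[Chapter VI]{S93}. Parts $(ii)$ and $(iv)$ are instances of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{S70}. In $(ii)$ one rotates $z$ to a coordinate vector, and in $(iv)$ the multiplier is $m(\xi)/(i\xi_0/\lambda+m(\xi))$ with $m(\xi)=(1+|\xi|^2)^{\alpha/2}$.

Choose $\zeta_n\in C_c^\infty(D)$, $n\in\bZ$, such that
\[
\supp\zeta_n\subset\{e^{n-1}<d_x<e^{n+1}\},\qquad |D_x^m\zeta_n|\leq N(m)e^{-mn},\qquad \sum_n\zeta_n^2=1\ \text{ in } D.
\]
As $D$ is bounded, $\zeta_n=0$ for all $n$ larger than some $n_0$. Define
\[
R_nu:=(\zeta_nu)(e^n\cdot),\qquad \|u\|^p_{H^\gamma_{p,\theta}(D)}:=\sum_ne^{n\theta}\|R_nu\|^p_{H^\gamma_p},
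\]
and define $H^\gamma_{p,\theta}(D,l_2)$ and $B^\gamma_{p,p;\theta}(D)$ in the same way. We use the following properties (see \cite{L00} and \cite[Section 2]{DR24}).
\begin{itemize}
\item Other cutoffs of this kind give equivalent norms. The spaces are separable and reflexive, $C_c^\infty(D)$ is dense, and $H^0_{p,\theta}(D)=L_{p,\theta}(D):=L_p(D,d_x^{\theta-d}dx)$.
\item If $\psi$ is a regularized distance, then $\psi^aH^\gamma_{p,\theta}(D)=H^\gamma_{p,\theta-ap}(D)$, and likewise for Besov spaces.
\item The dual of $H^\gamma_{p,\theta}(D)$ is $H^{-\gamma}_{p',\theta'}(D)$, where $\theta/p+\theta'/p'=d$.
\item For fixed $p$ and $\theta$, the spaces $H^\gamma_{p,\theta}(D)$ form a complex interpolation scale in $\gamma$.
\end{itemize}
For a sequence $(v_n)$ of distributions on $\bR^d$, consider the locally finite sum $S(v_n):=\sum_n\zeta_nv_n(e^{-n}\cdot)$. Then
\begin{equation} \label{eq_S}
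S(R_nu)=u,\qquad \|S(v_n)\|^p_{H^\gamma_{p,\theta}(D)}\leq N\sum_ne^{n\theta}\|v_n\|^p_{H^\gamma_p}.
\end{equation}
Indeed, $R_mS(v_n)=\sum_{|n-m|\leq1}(\zeta_m\zeta_n)(e^m\cdot)\,v_n(e^{m-n}\cdot)$, and the multiplications and dilations in this sum are uniformly bounded on $H^\gamma_p$.

The solution, the drift, and the noise take values in
\[
X^\gamma:=H^\gamma_{p,\theta-\alpha p/2}(D),\qquad Y^\gamma:=H^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D),\qquad Z^\gamma:=H^{\gamma-\alpha/2}_{p,\theta}(D),
\]
respectively. In the notation of \cite{KR25}, $X^\gamma=\psi^{\alpha/2}H^\gamma_{p,\theta}(D)$ and $Y^\gamma=\psi^{-\alpha/2}H^{\gamma-\alpha}_{p,\theta}(D)$. A tilde indicates that $(p,\theta)$ is replaced by $(p',\theta')$. Thus
\begin{equation} \label{eq_dual}
(X^\gamma)^*=\widetilde Y^{\alpha-\gamma},\qquad (Y^\gamma)^*=\widetilde X^{\alpha-\gamma}.
\end{equation}
We have $X^\gamma\subset Z^\gamma\subset Y^\gamma$. The interpolation inequality on $\bR^d$ and the Cauchy--Schwarz inequality in $n$ give
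\begin{equation} \label{eq_interp}
\|u\|_{Z^\gamma}\leq N\|u\|_{X^\gamma}^{1/2}\|u\|_{Y^\gamma}^{1/2}.
\end{equation}

Let $p\geq2$, and let $\tau\leq T$ be a stopping time. We denote by $\fX^\gamma(\tau)$, $\fY^\gamma(\tau)$, $\fZ^\gamma(\tau)$, and $\bL_{p,\theta}(D,\tau)$ the spaces $L_p(\Omega\times(0,\tau),\cP;E)$ with $E=X^\gamma$, $Y^\gamma$, $Z^\gamma(l_2)$, and $L_{p,\theta}(D)$. The spaces $\bH^\gamma_p(\tau)$ and $\bH^\gamma_p(\tau,l_2)$ correspond to $E=H^\gamma_p$ and $H^\gamma_p(l_2)$. Initial data are taken from
\[
U^\gamma_{p,\theta}(D):=L_p\big(\Omega,\cF_0;B^{\gamma-\alpha/p}_{p,p;\theta+\alpha-\alpha p/2}(D)\big)\subset L_p(\Omega,\cF_0;Y^\gamma).
\]

\begin{definition}
The space $\frH^\gamma_{p,\theta,\alpha}(D,\tau)$ consists of those $u\in\fX^\gamma(\tau)$ for which there are $u_0\in U^\gamma_{p,\theta}(D)$, $F\in\fY^\gamma(\tau)$, and $g\in\fZ^\gamma(\tau)$ such that
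\begin{equation} \label{eq_ito}
u(t)=u_0+\int_0^tF(s)\,ds+\sum_k\int_0^tg^k(s)\,dw^k_s,\qquad t\leq\tau\ \text{ (a.s.)},
\end{equation}
when tested against any $\phi\in C_c^\infty(D)$. The norm of $u$ is the sum of the norms of $u$, $u_0$, $F$, and $g$ in these four spaces.
\end{definition}

Apply the Burkholder--Davis--Gundy inequality to $(1-\Delta)^{(\gamma-\alpha)/2}R_ng$ at each point $x$, integrate in $x$, and sum in $n$. This shows that the stochastic integral in \eqref{eq_ito} is a continuous $Y^\gamma$-valued process. Hence \eqref{eq_ito} holds in $Y^\gamma$, and by H\"older's inequality in time,
\begin{equation} \label{eq_sup}
\bE\sup_{t\leq\tau}\|u(t)\|^p_{Y^\gamma}\leq N(T)\|u\|^p_{\frH^\gamma_{p,\theta,\alpha}(D,\tau)}.
\end{equation}

\subsection{Nonlocal operator}

Each $\nu_t$ is symmetric and has the polar form $r^{-1-\alpha}dr\,\mu_t(dz)$, where $r>0$ and $z\in S^{d-1}$. The following is assumed throughout.

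\begin{assumption} \label{ass_nu}
$(i)$ The process $\nu_t(B)$ is predictable for each Borel set $B$.

$(ii)$ We have $\nu_t\geq\nu^{(1)}$ for a nonrandom symmetric $\alpha$-stable L\'evy measure $\nu^{(1)}$ whose spherical part satisfies $\int|\xi\cdot z|^\alpha\mu^{(1)}(dz)\geq\Lambda_0>0$ for $|\xi|=1$.

$(iii)$ We have $\mu_t(S^{d-1})\leq\Lambda_1$.
\end{assumption}

We call $(p,\theta)$ \emph{admissible} if $p\in(1,\infty)$ and
\[
d-\frac\alpha2<\theta<d-\frac\alpha2+\frac{\alpha p}2,\qquad\text{or $D$ is convex and }\ d-1<\theta<d-1+p.
\]
We put $\Gamma:=\bR$ if $L_t=-(-\Delta)^{\alpha/2}$, and $\Gamma:=[0,\alpha]$ otherwise. Since $\theta'-d=-(\theta-d)/(p-1)$, both admissibility and the set $\Gamma$ are preserved by the substitution $(p,\theta,\gamma)\mapsto(p',\theta',\alpha-\gamma)$.

In the next two lemmas $(p,\theta)$ is admissible, $\nu=\nu_t(\omega)$, and $L=L_t(\omega)$. The constants do not depend on $(\omega,t)$.

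\begin{lemma} \label{lem_tail}
For $c>0$, let $Ju(x):=\int_{|y|>cd_x}|u(x+y)|\,\nu(dy)$. Then
\[
\|Ju\|_{L_{p,\theta+\alpha p/2}(D)}\leq N\|u\|_{L_{p,\theta-\alpha p/2}(D)}.
\]
\end{lemma}

\begin{proof}
Let $\beta_0:=-1$ if $D$ is convex, and $\beta_0:=0$ otherwise. For $\beta\in(\beta_0,\alpha)$ and $x\in D$,
\begin{equation} \label{eq_schur}
\int_{|y|>cd_x}1_D(x+y)\,d_{x+y}^\beta\,\nu(dy)\leq Nd_x^{\beta-\alpha}.
\end{equation}
If $\beta\geq0$, this follows from $d_{x+y}\leq(1+1/c)|y|$. If $\beta<0$, let the ray $x+rz$ leave $D$ at $r_0\geq d_x$. The distance is concave in $D$, so $d_{x+rz}\geq(1-r/r_0)d_x$ for $r<r_0$. Splitting at $r_0/2$ shows that the integral of $(1-r/r_0)^\beta r^{-1-\alpha}$ over $cd_x<r<r_0$ is at most $Nd_x^{-\alpha}$. This gives \eqref{eq_schur}.

Admissibility implies $\beta_0-\alpha p/2<\theta-d<\alpha p/2-(p-1)\beta_0$. Hence there are $\beta_1,\beta_2\in(\beta_0,\alpha)$ with $\beta_2-(p-1)\beta_1=\theta-d+\alpha-\alpha p/2$. By H\"older's inequality and \eqref{eq_schur} with $\beta_1$,
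\[
d_x^{\theta-d+\alpha p/2}\,|Ju(x)|^p\leq Nd_x^{\beta_2}\int_{|y|>cd_x}|u(x+y)|^pd_{x+y}^{-(p-1)\beta_1}\,\nu(dy).
\]
Integrate over $x\in D$ and substitute $x'=x+y$. The condition $|y|>cd_x$ implies $|y|>cd_{x'}/(1+c)$. Therefore, by the symmetry of $\nu$ and \eqref{eq_schur} with $\beta_2$, the result is at most $N\int_D|u(x')|^pd_{x'}^{\theta-d-\alpha p/2}dx'$.
\end{proof}

\begin{lemma} \label{lem_L}
(i) For $\gamma\in\Gamma$, $L$ extends from $C_c^\infty(D)$ to a bounded operator from $X^\gamma$ to $Y^\gamma$. Moreover, $(Lu,\phi)=(u,L\phi)$ for $u\in X^\gamma$ and $\phi\in\widetilde X^{\alpha-\gamma}$.

(ii) If $L=-(-\Delta)^{\alpha/2}$ and $\gamma\geq0$, then $K_nu:=e^{n\alpha}R_nLu+AR_nu$ satisfies
\[
\sum_ne^{n(\theta-\alpha p/2)}\|K_nu\|^p_{H_p^{\gamma-\alpha/2}}\leq N\|u\|^p_{X^\gamma}.
\]
\end{lemma}

\begin{proof}
By density, we may take $u\in C_c^\infty(D)$. Put
\[
a_n:=\zeta_n(e^n\cdot),\qquad \eta_n:=\sum_{|m-n|\leq2}\zeta_m^2(e^n\cdot),\qquad v_n:=\eta_nu(e^n\cdot).
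\]
Then $\eta_n=1$ within distance $1/5$ of $\supp a_n$. Also, $R_nu=a_nv_n$ and $\sum_ne^{n(\theta-\alpha p/2)}\|v_n\|^p_{H^\gamma_p}\leq N\|u\|^p_{X^\gamma}$. By scaling,
\[
e^{n\alpha}R_nLu=a_nLv_n+r_n,\qquad r_n(x):=a_n(x)\int\big((1-\eta_n)u(e^n\cdot)\big)(x+y)\,\nu(dy).
\]
Only $|y|\geq1/5$ contributes to $r_n$. Thus $|r_n|\leq Ne^{n\alpha}1_{\supp a_n}(Ju)(e^n\cdot)$ with $c=1/14$, and Lemma \ref{lem_tail} gives
\begin{equation} \label{eq_rn}
\sum_ne^{n(\theta-\alpha p/2)}\|r_n\|_p^p\leq N\|u\|^p_{X^0}.
\end{equation}
The symbol of $L$ is a constant multiple of $\int|\xi\cdot z|^\alpha\mu_t(dz)$. Hence $\|Lv_n\|_p\leq N\|v_n\|_{H^\alpha_p}$ by Lemma \ref{lem_std} $(ii)$, and $L$ is bounded from $X^\alpha$ to $Y^\alpha$.

Let $L=-(-\Delta)^{\alpha/2}$. When $r_n$ is differentiated, the derivatives can be put on $a_n$ and on the kernel $|y|^{-d-\alpha}$, whose derivatives are bounded by $N|y|^{-d-\alpha}$ for $|y|\geq1/5$. So \eqref{eq_rn} also holds for each derivative of $r_n$. Since
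\[
K_nu=a_n(L+A)v_n+[A,a_n]v_n+r_n
\]
and $\alpha/2<1$, assertion $(ii)$ follows from Lemma \ref{lem_std} $(ii)$ and $(iii)$. In particular, this $L$ is bounded from $X^\gamma$ to $Y^\gamma$ for every $\gamma\geq0$.

Finally, $L$ is symmetric on test functions. By \eqref{eq_dual}, boundedness for $(p',\theta',\alpha-\gamma)$ implies boundedness for $(p,\theta,\gamma)$. This gives $\gamma=0$ in general and $\gamma<0$ for the fractional Laplacian. Interpolation gives $0<\gamma<\alpha$.
\end{proof}

Thus $L_tu$ agrees with its definition by duality in \cite{KR25}. For test functions $u$ and $\phi$, the process $(L_tu,\phi)$ is predictable. By density and Pettis' theorem, $L_t$ maps $\fX^\gamma(\tau)$ into $\fY^\gamma(\tau)$.

\subsection{Spatially homogeneous noise}

Let $\Pi$ be a symmetric, nonnegative, and nonnegative definite measure on $\bR^d$, with $\int(1+|x|)^{-M}\Pi(dx)<\infty$ for some $M$. Let $\cH$ be the Hilbert space generated by the Schwartz functions and the form
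\[
\langle\varphi_1,\varphi_2\rangle_{\cH}:=\int(\varphi_1*\overline\varphi_2)\,d\Pi,\qquad \overline\varphi(x):=\varphi(-x).
\]
Fix an orthonormal basis $\{e_k\}$ of $\cH$ consisting of Schwartz functions. The Gaussian noise that is white in time and has spatial covariance $\Pi$ is represented as $\dot W=\sum_k(\Pi*e_k)\dot w^k_t$; see \cite[Section 2.3]{KR25}. For compactly supported $\varphi\in L_2(\bR^d)$,
\begin{equation} \label{eq_bessel}
\sum_k\Big|\int\varphi\,(\Pi*e_k)\,dy\Big|^2\leq\iint|\varphi(y)\varphi(y-z)|\,dy\,\Pi(dz).
\end{equation}
For smooth $\varphi$ this follows from Bessel's inequality, as the $k$th integral equals $\langle\varphi,e_k\rangle_{\cH}$. The general case follows by mollification and Fatou's lemma, since the inner integrals on the right converge uniformly and vanish outside a fixed ball.

\section{Main results} \label{sec_3}

\subsection{Semi-linear SPDE driven by Wiener processes}

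A \emph{solution} of \eqref{eq_main} is an element of $\frH^\gamma_{p,\theta,\alpha}(D,\tau)$ that satisfies \eqref{eq_ito} with $F=L_tu+f(u)$ and $g=g(u)$. The exterior condition has the same meaning as in \cite{KR25}: an element $u\in X^\gamma$ is identified with the distribution $\phi\mapsto(u,\phi|_D)$ on $\bR^d$, which is supported in $\overline D$. This makes sense because $\theta'>d-1$ gives $\phi|_D\in(X^\gamma)^*$ for $\phi\in C_c^\infty(\bR^d)$. For $\gamma\geq0$ it is the extension by zero.

\begin{assumption} \label{ass_semi}
$(i)$ For each $u\in X^\gamma$, the processes $f(t,u)$ and $g(t,u)$ are predictable with values in $Y^\gamma$ and $Z^\gamma(l_2)$. Also, $f(0)\in\fY^\gamma(\tau)$ and $g(0)\in\fZ^\gamma(\tau)$.

$(ii)$ For each $\varepsilon>0$ there is $N_\varepsilon$ such that, for all $\omega$, $t$, and $u,v\in X^\gamma$,
\[
\|f(t,u)-f(t,v)\|^p_{Y^\gamma}+\|g(t,u)-g(t,v)\|^p_{Z^\gamma(l_2)}\leq\varepsilon\|u-v\|^p_{X^\gamma}+N_\varepsilon\|u-v\|^p_{Z^\gamma}.
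\]
\end{assumption}

\begin{theorem}[{\cite[Theorem 3.4]{KR25}}] \label{thm_main}
Let $(p,\theta)$ be admissible with $p\geq2$, and let $\tau\leq T<\infty$ be a stopping time. Let $\gamma\in[0,\alpha]$, or let $\gamma\in\bR$ and $L_t=-(-\Delta)^{\alpha/2}$. Suppose that Assumptions \ref{ass_nu} and \ref{ass_semi} hold. Then for every $u_0\in U^\gamma_{p,\theta}(D)$, problem \eqref{eq_main} has a unique solution $u\in\frH^\gamma_{p,\theta,\alpha}(D,\tau)$, and
\begin{equation} \label{eq_est}
\|u\|_{\frH^\gamma_{p,\theta,\alpha}(D,\tau)}\leq N\big(\|u_0\|_{U^\gamma_{p,\theta}(D)}+\|f(0)\|_{\fY^\gamma(\tau)}+\|g(0)\|_{\fZ^\gamma(\tau)}\big).
\end{equation}
The constant $N$ depends only on $d,p,\theta,\gamma,\alpha,\Lambda_0,\Lambda_1,\sigma,D,T$, and the function $\varepsilon\mapsto N_\varepsilon$. If $f$ and $g$ do not depend on $u$, then $N$ does not depend on $T$.
\end{theorem}

For the fractional Laplacian, $\Lambda_0$ and $\Lambda_1$ are determined by $d$ and $\alpha$, so they can be removed from this list.

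\subsection{SPDE driven by spatially homogeneous noise}

Consider
\begin{equation} \label{eq_noise}
du=(L_tu+f(u))\,dt+\xi h(u)\dot W\,dt,\qquad u(0)=u_0,
\end{equation}
with zero exterior condition. By definition, this is \eqref{eq_main} with $g^k(u)=\xi h(u)(\Pi*e_k)$. For $s\in(1,\infty]$, $\gamma\in(0,\alpha/2)$, and $\theta_0\in\bR$, put
\[
\rho:=d+\frac ds-\alpha+2\gamma,\qquad \overline\theta:=\frac{(\rho\vee0)-d}2,\qquad \theta_1:=\theta+\overline\theta p-\frac{\theta_0p}{2s}.
\]

\begin{assumption} \label{ass_noise}
$(i)$ If $\rho>0$, then $\int_{|x|<1}|x|^{-\rho}\,\Pi(dx)<\infty$. If $\rho=0$, then $\int_{|x|<1}\log(1/|x|)\,\Pi(dx)<\infty$.

$(ii)$ The real-valued functions $f(t,x,u)$, $h(t,x,u)$, and $\xi(t,x)$ are jointly measurable, with respect to $\cP$ in $(\omega,t)$. The functions $f$ and $h$ are Lipschitz in $u\in\bR$ with constant $K$.

$(iii)$ We have $\|\xi(t,\cdot)\|_{L_{2s,\theta_0}(D)}\leq K$, where $\theta_0<(2s\gamma+d)\vee s(\alpha-d)$. For $s=\infty$ this means $|\xi|\leq K$.
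\end{assumption}

\begin{theorem}[{\cite[Theorem 3.13]{KR25}}] \label{thm_noise}
Let $s\in(1,\infty]$ and $\gamma\in(0,\alpha/2)$. Let $(p,\theta)$ be admissible with $p\geq2s/(s-1)$, and let $\tau\leq T<\infty$ be a stopping time. Suppose that Assumptions \ref{ass_nu} and \ref{ass_noise} hold, $u_0\in U^\gamma_{p,\theta}(D)$, $f(0)\in\fY^\gamma(\tau)$, and $h(0)\in\bL_{p,\theta_1}(D,\tau)$. Then \eqref{eq_noise} has a unique solution $u\in\frH^\gamma_{p,\theta,\alpha}(D,\tau)$, and
\[
\|u\|_{\frH^\gamma_{p,\theta,\alpha}(D,\tau)}\leq N\big(\|u_0\|_{U^\gamma_{p,\theta}(D)}+\|f(0)\|_{\fY^\gamma(\tau)}+\|h(0)\|_{\bL_{p,\theta_1}(D,\tau)}\big),
\]
where $N=N(d,p,\theta,s,\theta_0,\gamma,\alpha,\Lambda_0,\Lambda_1,\sigma,D,T,K,\Pi)$.
\end{theorem}

\section{Proof of Theorem \ref{thm_main}} \label{sec_4}

\subsection{A process with prescribed noise and initial value}

In this subsection $p\geq2$, and $\gamma,\theta\in\bR$ are arbitrary.

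\begin{lemma} \label{lem_OU}
Let $\lambda>0$, $v_0\in L_p(\Omega,\cF_0;B^{\gamma-\alpha/p}_{p,p})$, and $g\in\bH_p^{\gamma-\alpha/2}(T,l_2)$. Then there are $v$ and $F$ such that $dv=F\,dt+\sum_kg^k\,dw^k_t$ on $\bR^d$, $v(0)=v_0$, and
\begin{equation} \label{eq_OU}
\lambda\|v\|^p_{\bH^\gamma_p(T)}+\lambda^{1-p}\|F\|^p_{\bH_p^{\gamma-\alpha}(T)}\leq N\bE\|v_0\|^p_{B^{\gamma-\alpha/p}_{p,p}}+N\lambda^{1-p/2}\|g\|^p_{\bH_p^{\gamma-\alpha/2}(T,l_2)},
\end{equation}
where $N=N(d,p,\gamma,\alpha)$.
\end{lemma}

\begin{proof}
The construction is linear in $(v_0,g)$. By density, we may therefore assume that $v_0$ is simple and that $g$ is a simple predictable process with finitely many nonzero components. We may also assume that their values are Schwartz functions with compactly supported Fourier transforms. All sums below are then finite.

Put $\lambda_j:=\lambda2^{j\alpha}$ and $v_j:=a_j+b_j$, where
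\[
a_j(t):=e^{-\lambda_jt}\Delta_jv_0,\qquad b_j(t):=\sum_k\int_0^te^{-\lambda_j(t-s)}\Delta_jg^k(s)\,dw^k_s.
\]
Then $dv_j=-\lambda_jv_j\,dt+\sum_k\Delta_jg^k\,dw^k_t$. Hence
\[
v:=\sum_jv_j,\qquad F:=-\sum_j\lambda_jv_j
\]
satisfy the equation and the initial condition. By Lemma \ref{lem_std} $(i)$, the left side of \eqref{eq_OU} is at most
\[
N\lambda\,\bE\int_{\bR^d}\int_0^T\Big(\sum_j4^{j\gamma}|a_j|^2\Big)^{p/2}+\Big(\sum_j4^{j\gamma}|b_j|^2\Big)^{p/2}\,dt\,dx.
\]
We estimate the two terms for fixed $x$.

\textbf{1.} Let $c_j:=2^{j\gamma}|\Delta_jv_0(x)|$. The $\lambda_j$ form a geometric sequence, so the sum $\sum_j(\lambda_jt)^{1/(2p-2)}e^{-\lambda_jt}$ is bounded uniformly in $\lambda$ and $t$. By H\"older's inequality,
\[
\Big(\sum_j4^{j\gamma}|a_j|^2\Big)^{p/2}\leq\Big(\sum_jc_je^{-\lambda_jt}\Big)^p\leq N\sum_jc_j^p(\lambda_jt)^{-1/2}e^{-\lambda_jt}.
\]
The integral of the right side over $t>0$ is $N\lambda^{-1}\sum_j2^{-j\alpha}c_j^p$. Integration in $(\omega,x)$ gives the first term on the right of \eqref{eq_OU}.

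\textbf{2.} Let
\[
h_j(t):=1_{(0,T)}(t)\,4^{j(\gamma-\alpha/2)}|\Delta_jg(t,x)|^2_{l_2},\qquad k_j(t):=1_{t>0}\,\lambda_je^{-2\lambda_jt}.
\]
For fixed $t$, the vector $(2^{j\gamma}b_j(t,x))_j$ is the terminal value of an $l_2$-valued martingale. The Burkholder--Davis--Gundy inequality gives
\[
\bE\Big(\sum_j4^{j\gamma}|b_j(t,x)|^2\Big)^{p/2}\leq N\lambda^{-p/2}\,\bE\Big(\sum_j(k_j*h_j)(t)\Big)^{p/2}.
\]
Each $k_j$ decreases on $(0,\infty)$ and has integral $1/2$. So for $\varphi\geq0$,
\[
\int_\bR\varphi\sum_jk_j*h_j\,dt\leq\int_\bR(\mathcal M\varphi)\sum_jh_j\,dt,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\bR$. It is bounded on the dual of $L_{p/2}(\bR)$, which is $L_\infty(\bR)$ when $p=2$. Therefore
\[
\int_\bR\Big(\sum_jk_j*h_j\Big)^{p/2}dt\leq N\int_\bR\Big(\sum_jh_j\Big)^{p/2}dt.
\]
Integration in $(\omega,x)$ and Lemma \ref{lem_std} $(i)$ give the second term on the right of \eqref{eq_OU}.
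\end{proof}

\begin{lemma} \label{lem_lift}
For $u_0\in U^\gamma_{p,\theta}(D)$ and $g\in\fZ^\gamma(T)$, there are $v$ and $F$ such that $dv=F\,dt+\sum_kg^k\,dw^k_t$ in $D$, $v(0)=u_0$, and
\[
\|v\|_{\fX^\gamma(T)}+\|F\|_{\fY^\gamma(T)}\leq N\big(\|u_0\|_{U^\gamma_{p,\theta}(D)}+\|g\|_{\fZ^\gamma(T)}\big),
\]
where $N$ is independent of $T$.
\end{lemma}

\begin{proof}
Let $(v_n,F_n)$ be given by Lemma \ref{lem_OU} for the data $(R_nu_0,R_ng)$ and $\lambda=e^{-n\alpha}$. Multiplying \eqref{eq_OU} by $e^{n(\theta+\alpha-\alpha p/2)}$, we get
\begin{multline*}
e^{n(\theta-\alpha p/2)}\|v_n\|^p_{\bH^\gamma_p(T)}+e^{n(\theta+\alpha p/2)}\|F_n\|^p_{\bH_p^{\gamma-\alpha}(T)}\\
\leq Ne^{n(\theta+\alpha-\alpha p/2)}\bE\|R_nu_0\|^p_{B_{p,p}^{\gamma-\alpha/p}}+Ne^{n\theta}\|R_ng\|^p_{\bH_p^{\gamma-\alpha/2}(T,l_2)}.
\end{multline*}
Put $v:=S(v_n)$ and $F:=S(F_n)$. Summation in $n$ and \eqref{eq_S} give the estimate. A test function in $D$ meets only finitely many $\supp\zeta_n$. So the equation and the initial condition follow from $S(R_ng)=g$ and $S(R_nu_0)=u_0$.
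\end{proof}

\subsection{Deterministic equations}

In this subsection $\nu_t$ is nonrandom. Let $W^\gamma(T)$ be the separable Banach space of those $u\in L_p((0,T);X^\gamma)$ for which $\partial_tu\in L_p((0,T);Y^\gamma)$ and $u(0)=0$. The following is \cite[Theorem 2.7]{DR24} with zero initial data.

\begin{theorem}[Dong and Ryu] \label{thm_DR}
Let $(p,\theta)$ be admissible, and let Assumption \ref{ass_nu} hold. For each $f\in L_p((0,T);Y^\alpha)$ there is a unique $u\in W^\alpha(T)$ with $\partial_tu=L_tu+f$, and
\[
\|u\|_{W^\alpha(T)}\leq N(d,p,\theta,\alpha,\Lambda_0,\Lambda_1,\sigma,D)\,\|f\|_{L_p((0,T);Y^\alpha)}.
\]
\end{theorem}

\begin{lemma} \label{lem_det}
Theorem \ref{thm_DR} holds with $W^\gamma(T)$ and $Y^\gamma$ in place of $W^\alpha(T)$ and $Y^\alpha$, for every $\gamma\in\Gamma$. The constant then depends also on $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_L}, an estimate for $u$ in $L_p((0,T);X^\gamma)$ also controls $\partial_tu=L_tu+f$.

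\textbf{1.} We show that the claim for $(p',\theta',\alpha-\gamma)$ implies the claim for $(p,\theta,\gamma)$. Let $\widetilde W$ be the space $\widetilde W^{\alpha-\gamma}(T)$ with time reversed, so that its elements vanish at $T$. By hypothesis, $-\partial_t-L_t$ is an isomorphism from $\widetilde W$ onto $L_{p'}((0,T);\widetilde Y^{\alpha-\gamma})$. By \eqref{eq_dual}, for $f\in L_p((0,T);Y^\gamma)$ there is exactly one $u\in L_p((0,T);X^\gamma)$ such that
\begin{equation} \label{eq_green}
\int_0^T(u,-\partial_t\phi-L_t\phi)\,dt=\int_0^T(f,\phi)\,dt\qquad\text{for all }\phi\in\widetilde W,
\end{equation}
and its norm is at most $N\|f\|_{L_p((0,T);Y^\gamma)}$. Taking $\phi=\chi(t)\varphi(x)$ with $\chi(T)=0$ and $\varphi\in C_c^\infty(D)$, we see that $u(t)=\int_0^t(L_su+f)\,ds$. Thus $u$ is a solution.

Conversely, every solution in $W^\gamma(T)$ satisfies \eqref{eq_green}, which gives uniqueness. To see this, extend $u$ by zero to $t<0$ and mollify it in time with a kernel supported in $(0,\varepsilon)$. The mollified functions belong to $C^1([0,T];X^\gamma)$, vanish at $0$, and converge to $u$ in $W^\gamma(T)$. Integrate by parts, pass to the limit, and use Lemma \ref{lem_L} $(i)$.

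\textbf{2.} Theorem \ref{thm_DR} and Step 1 give the claim for $\gamma=0$. Uniqueness for all $\gamma\geq0$ follows, since $W^\gamma(T)\subset W^0(T)$. In particular, the solution operators for $\gamma=0$ and $\gamma=\alpha$ are consistent. Complex interpolation gives the claim for $0<\gamma<\alpha$.

\textbf{3.} Let $L_t=-(-\Delta)^{\alpha/2}$, $\gamma>\alpha$, and $f\in L_p((0,T);Y^\gamma)$. Let $u\in W^\alpha(T)$ be the solution. Suppose that $u\in L_p((0,T);X^\beta)$ with $\alpha\leq\beta<\gamma$, and put $\beta':=(\beta+\alpha/2)\wedge\gamma$. We have
\[
e^{n\alpha}\partial_tR_nu+AR_nu=K_nu+e^{n\alpha}R_nf.
\]
Apply Lemma \ref{lem_std} $(iv)$ with smoothness $\beta'$, multiply the $p$th power by $e^{n(\theta-\alpha p/2)}$, and sum in $n$. Since $\beta'-\alpha\leq\beta-\alpha/2$, Lemma \ref{lem_L} $(ii)$ gives
\[
\|u\|_{L_p((0,T);X^{\beta'})}\leq N\|u\|_{L_p((0,T);X^\beta)}+N\|f\|_{L_p((0,T);Y^\gamma)}.
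\]
Starting from $\beta=\alpha$, we reach $\gamma$ in finitely many steps. The case $\gamma<0$ now follows from Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}
\textbf{Step 1.} Suppose that $f$ and $g$ do not depend on $u$.

The difference of two solutions has no stochastic part. For almost every $\omega$ it belongs to $W^\gamma(\tau(\omega))$ and solves the homogeneous equation, so it vanishes by Lemma \ref{lem_det}.

For existence we may assume that $\tau=T$, by setting $f=0$, $g=0$, and $\nu_t=\nu^{(1)}$ for $t>\tau$. The fractional Laplacian is left unchanged. Take $v$ and $F$ from Lemma \ref{lem_lift}, and put
\[
h:=f+L_tv-F\in\fY^\gamma(T).
\]
For almost every $\omega$, Lemma \ref{lem_det} gives $z(\omega)\in W^\gamma(T)$ with $\partial_tz=L_tz+h$. We put $z=0$ on the exceptional set. Once $z$ is known to be predictable, $u:=v+z$ is a solution. Estimate \eqref{eq_est} then follows from Lemmas \ref{lem_L}, \ref{lem_lift}, and \ref{lem_det}, whose constants do not depend on $\omega$ or $T$.

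To check predictability, fix $t\leq T$ and a dense sequence $(y_i)$ in $W^\gamma(t)$. The random variables
\[
\delta_i:=\|\partial_sy_i-L_sy_i-h\|_{L_p((0,t);Y^\gamma)}
\]
are $\cF_t$-measurable, and $\delta_i\approx\|y_i-z\|_{W^\gamma(t)}$ by Lemmas \ref{lem_L} and \ref{lem_det}. If $i(m)$ is the first $i$ with $\delta_i<1/m$, then $y_{i(m)}\to z$ in $W^\gamma(t)$. Hence $z(t)$ is $\cF_t$-measurable. Being adapted and continuous in $Y^\gamma$, the process $z$ is predictable in $Y^\gamma$. It lies in $X^\gamma$ almost everywhere, so it is also predictable in $X^\gamma$ by Pettis' theorem.

\textbf{Step 2.} Consider general $f$ and $g$.

For $u\in\fX^\gamma(\tau)$, let $\Phi u$ be the solution of the linear problem with data $u_0$, $f(u)$, and $g(u)$. The solutions of \eqref{eq_main} are the fixed points of $\Phi$. Given $u,v\in\fX^\gamma(\tau)$, put
\[
z:=\Phi u-\Phi v,\qquad Q:=\|f(u)-f(v)\|^p_{Y^\gamma}+\|g(u)-g(v)\|^p_{Z^\gamma(l_2)}.
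\]
By Step 1 and \eqref{eq_sup}, both applied with the stopping time $\tau\wedge t$, there is $N_0$ such that
\[
\bE\int_0^{\tau\wedge t}\|z\|^p_{X^\gamma}\,ds+\bE\,1_{t<\tau}\|z(t)\|^p_{Y^\gamma}\leq N_0\,\bE\int_0^{\tau\wedge t}Q\,ds,\qquad t>0.
\]
For any $\kappa>0$, integration against $\kappa e^{-\kappa t}dt$ over $(0,\infty)$ gives
\[
[z]^p:=\bE\int_0^\tau e^{-\kappa t}\big(\|z\|^p_{X^\gamma}+\kappa\|z\|^p_{Y^\gamma}\big)\,dt\leq N_0\,\bE\int_0^\tau e^{-\kappa t}Q\,dt.
\]
By Assumption \ref{ass_semi} $(ii)$, \eqref{eq_interp}, and Young's inequality, we can choose $\kappa$ so large that
\[
N_0Q\leq2^{-p}\big(\|u-v\|^p_{X^\gamma}+\kappa\|u-v\|^p_{Y^\gamma}\big).
\]
Then $[\Phi u-\Phi v]\leq\frac12[u-v]$, and $[\,\cdot\,]$ is an equivalent norm on $\fX^\gamma(\tau)$. So $\Phi$ has a unique fixed point $u$, and $[u]\leq2[\Phi0]$. By Step 1, this bounds $\|u\|_{\fX^\gamma(\tau)}$ by the right side of \eqref{eq_est}. Assumption \ref{ass_semi} then bounds $f(u)$ and $g(u)$ in the same way, and one more application of Step 1 gives \eqref{eq_est}.
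\end{proof}

\section{Proof of Theorem \ref{thm_noise}} \label{sec_5}

\begin{lemma} \label{lem_noise}
Let $p\geq2s/(s-1)$, and let Assumption \ref{ass_noise} $(i)$ hold. For functions $\xi$ and $h$ on $D$, the sequence $g^k:=\xi h\,(\Pi*e_k)$ satisfies
\[
\|g\|_{Z^\gamma(l_2)}\leq N\|\xi\|_{L_{2s,\theta_0}(D)}\|h\|_{L_{p,\theta_1}(D)}.
\]
\end{lemma}

\begin{proof}
Put $F_n:=R_n(\xi h)$, $1/q:=1/p+1/(2s)$, and $1/r:=1-1/s$. Then $q\geq2$. By H\"older's inequality and scaling,
\begin{equation} \label{eq_Fn}
\|F_n\|_q\leq Ne^{-n\theta_0/(2s)}\|\xi\|_{L_{2s,\theta_0}(D)}\|R_nh\|_p.
\end{equation}
Apply \eqref{eq_bessel} to $\varphi(y)=e^{-nd}\Psi_j(x-e^{-n}y)F_n(e^{-n}y)$. Writing $z_n:=e^{-n}z$, we get
\[
|\Delta_jR_ng(x)|^2_{l_2}\leq e^{-nd}\int\big(|\Psi_j\Psi_j(\cdot+z_n)|*|F_nF_n(\cdot-z_n)|\big)(x)\,\Pi(dz).
\]
Since $\Psi_0$ is a Schwartz function, for any $M$,
\[
\|\Psi_j\Psi_j(\cdot+z)\|_r\leq N2^{j(d+d/s)}(1+2^j|z|)^{-M}.
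\]
Now use Lemma \ref{lem_std} $(i)$, Minkowski's inequality in $L_{p/2}$, and Young's inequality $L_r*L_{q/2}\subset L_{p/2}$. We obtain
\[
\|R_ng\|^2_{H_p^{\gamma-\alpha/2}(l_2)}\leq N\sum_j2^{j(2\gamma-\alpha)}\big\||\Delta_jR_ng|_{l_2}\big\|_p^2\leq Ne^{-nd}\|F_n\|_q^2\int G(e^{-n}|z|)\,\Pi(dz),
\]
where $G(t):=\sum_{j\geq0}2^{j\rho}(1+2^jt)^{-M}$ and $M$ is large.

If $\rho>0$, then $G(t)\leq Nt^{-\rho}(1+t)^{\rho-M}$. So the last integral is at most $Ne^{n\rho}$ for $n\leq n_0$, by Assumption \ref{ass_noise} $(i)$ and the temperedness of $\Pi$. If $\rho\leq0$, the integral is at most its value at $n=n_0$, because $G$ is decreasing. That value is finite. Indeed, $G(t)\leq Nt^{-M}$ for $t\geq1$, while for $t<1$ we have $G(t)\leq N(1+\log(1/t))$ if $\rho=0$ and $G(t)\leq N$ if $\rho<0$.

In every case $\|R_ng\|_{H_p^{\gamma-\alpha/2}(l_2)}\leq Ne^{n\overline\theta}\|F_n\|_q$. Insert \eqref{eq_Fn}, multiply the $p$th power by $e^{n\theta}$, and sum over $n\leq n_0$.
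\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_noise}]
We verify Assumption \ref{ass_semi}. Predictability follows from the theorems of Fubini and Pettis. Lemma \ref{lem_noise} gives $\|g(0)\|_{\fZ^\gamma(\tau)}\leq N\|h(0)\|_{\bL_{p,\theta_1}(D,\tau)}$. The same lemma and the inclusion $L_{p,\theta+\alpha p/2}(D)\subset Y^\gamma$ give
\[
\|f(u)-f(v)\|_{Y^\gamma}+\|g(u)-g(v)\|_{Z^\gamma(l_2)}\leq N\|u-v\|_{L_{p,\theta_2}(D)},
\]
where $\theta_2:=\theta_1\wedge(\theta+\alpha p/2)$. Since
\[
\frac\alpha2+\overline\theta=\Big(\gamma+\frac d{2s}\Big)\vee\frac{\alpha-d}2,
\]
Assumption \ref{ass_noise} $(iii)$ implies $\theta_2>\theta-\alpha p/2$. It remains to show that, for each $\varepsilon>0$,
\[
\sum_{n\leq n_0}e^{n\theta_2}\|R_nu\|_p^p\leq\varepsilon\|u\|^p_{X^\gamma}+N_\varepsilon\|u\|^p_{Z^\gamma}.
\]
For all sufficiently negative $n$, the ratio $e^{n\theta_2}/e^{n(\theta-\alpha p/2)}$ is as small as we wish, and $\|R_nu\|_p\leq N\|R_nu\|_{H^\gamma_p}$. For the finitely many remaining $n$, we use
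\[
\|R_nu\|_p\leq\delta\|R_nu\|_{H^\gamma_p}+N_\delta\|R_nu\|_{H_p^{\gamma-\alpha/2}}
\]
with small $\delta$, which holds because $\gamma>0$. Theorem \ref{thm_main} now applies.
\end{proof}

\end{document}
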